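\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}[definition]{Example}

\begin{document}

\title{\bf A short proof of the Norton product formulas for a $Q$-polynomial distance-regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Terwilliger found two formulas for the Norton product on the $Q$-polynomial eigenspace of a distance-regular graph. We prove both from the definitions, the first by one sum of squares and the second by comparing two coordinates.
\end{abstract}

\section{Introduction}

Each eigenspace of a distance-regular graph carries a commutative product $\star$, obtained by multiplying two eigenvectors entry by entry and projecting back onto the eigenspace. The result is the Norton algebra of Cameron, Goethals, and Seidel \cite{CGS}. For several classical families of graphs, this product was computed by Levstein, Maldonado, and Penazzi \cite{LMP, MP}.
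\medskip

\noindent In \cite{T}, Terwilliger treated an arbitrary $Q$-polynomial primitive idempotent $E$. His main results \cite[Theorems~3.7,~4.4]{T} are two formulas for $E\hat x\star E\hat y$, where $x,y$ are vertices. For the first formula he evaluates an auxiliary vector in two ways, one for each basis of the Bose-Mesner algebra, and discards terms using the theorem \cite[Proposition~5.1]{CGS} on entry-wise products of eigenspaces. For the second formula he invokes the balanced set theorem \cite{Tbal, Tineq}, deduces from it an identity among the intersection numbers, eigenvalues, and dual eigenvalues \cite[Lemma~4.3]{T}, and substitutes this identity into the first formula. The topic is developed further in \cite{NT, TW}; we know of no other proof of the formulas.
\medskip

\noindent Our purpose is to prove both formulas, in full generality, without the eigenspace product theorem, the balanced set theorem, or the scalar identity. For the first formula, we show that the squared errors add up to zero. This is a streamlining of Terwilliger's argument. The use of the matrix $A-\theta_2I$ is his, and the sum of squares is the classical device behind the Krein condition; see \cite{CGS}, \cite[Section~2.3]{BCN}. For the second formula the argument is different from his. The two sides differ by a multiple of $E\hat x$, and a look at the coordinates $x,y$ shows that this multiple is zero. This amounts to an inner product with $E\hat x-E\hat y$. Such inner products are the usual way to find the coefficients in the balanced set theorem, and orthogonality to $E\hat x-E\hat y$ is studied for the bilinear forms graphs in \cite[Sections~10,~11]{TW}.
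\medskip

\noindent Section 2 fixes the notation. The two formulas are Theorems \ref{thm:one} and \ref{thm:two}, proved in Sections 3 and 4. Section 5 has some comments on the balanced set condition, which the two proofs do not use.

\section{Preliminaries}

This section contains the definitions needed to state the formulas. We follow the notation of \cite{T}; general references are \cite{BI, BCN}.
\medskip

\noindent Throughout, $\Gamma$ is a distance-regular graph with vertex set $X$, distance function $\partial$, and diameter $d\geq 2$. Write $\Gamma_i(x)=\lbrace z\in X \mid \partial(x,z)=i\rbrace$ and $\Gamma(x)=\Gamma_1(x)$. If $\partial(x,y)=i$, then each neighbor of $x$ is at distance $i-1$, $i$, or $i+1$ from $y$. There are $c_i$ neighbors of the first kind and $b_i$ of the last kind, with $c_0=b_d=0$.
\medskip

\noindent Let $V=\mathbb R^X$, with standard basis $\lbrace \hat x\mid x\in X\rbrace$ and norm $\Vert v\Vert^2=v^tv$. The entry-wise product is written $\circ$ for vectors and $\cdot$ for matrices. Let $A_i$ be the $0/1$ matrix of the relation $\partial=i$, and put $A=A_1$. The span $M$ of $A_0,\ldots,A_d$ is the Bose-Mesner algebra. It consists of symmetric matrices, and is closed under both the ordinary and the entry-wise product. It has a second basis $E_0,\ldots,E_d$, the primitive idempotents, which are the orthogonal projections onto the eigenspaces of $A$. Thus $E_hA=\theta_hE_h$, where $\theta_0,\ldots,\theta_d$ are distinct. Every entry of $E_0$ equals $\vert X\vert^{-1}$.
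\medskip

\noindent The Krein parameters are defined by $E_i\cdot E_j=\vert X\vert^{-1}\sum_h q^h_{i,j}E_h$. We assume that the ordering $E_0,\ldots,E_d$ is {\it $Q$-polynomial}. This means that $q^h_{i,j}$ is zero when the largest of $h,i,j$ exceeds the sum of the other two, and nonzero when it equals that sum. Put $E=E_1$. Taking $i=j=1$ gives
\begin{align}
E\cdot E\in {\rm Span}\lbrace E_0,E_1,E_2\rbrace. \label{eq:tail}
\end{align}
The {\it dual eigenvalues} $\theta^*_0,\ldots,\theta^*_d$ are defined by
\begin{align}
E_{x,y}=\vert X\vert^{-1}\theta^*_{\partial(x,y)} \qquad\qquad (x,y\in X). \label{eq:entry}
\end{align}
They are distinct \cite[p.~260]{BI}: by induction on $h$ each $E_h$ is an entry-wise polynomial in $E$, and hence so is each $A_i$. The symbols $\theta^*_{-1}$, $\theta^*_{d+1}$ will only occur multiplied by zero, so their values are immaterial.

\section{The Norton product}

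We keep the graph $\Gamma$ and the idempotent $E$ of Section 2. After two definitions we prove the first formula.

\begin{definition}\rm (See \cite[Proposition~5.2]{CGS}.)
The {\it Norton product} of $u,v\in EV$ is $u\star v=E(u\circ v)$.
\end{definition}

\begin{definition}\rm (See \cite[Definition~3.5]{T}.)
For vertices $x,y$ at distance $i$, put
\begin{align*}
x^-_y=\sum_{z\in\Gamma(x)\cap\Gamma_{i-1}(y)}\hat z,
\qquad\qquad
x^+_y=\sum_{z\in\Gamma(x)\cap\Gamma_{i+1}(y)}\hat z.
\end{align*}
\end{definition}

\begin{theorem}\label{thm:one} {\rm (Terwilliger \cite[Theorem~3.7]{T}.)}
Let $x,y\in X$ and $i=\partial(x,y)$. Then
\begin{align*}
E\hat x\star E\hat y=
\frac{(\theta^*_{i-1}-\theta^*_i)Ex^-_y+(\theta^*_{i+1}-\theta^*_i)Ex^+_y
+(\theta_1-\theta_2)\theta^*_iE\hat x+(\theta_2-\theta_0)E\hat y}
{\vert X\vert(\theta_1-\theta_2)}.
\end{align*}
\end{theorem}

\begin{proof}
The vector
\begin{align*}
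f=(\theta_1-\theta_2)E\hat x+(\theta_0-\theta_2)E_0\hat x+\theta_2\hat x-A\hat x
\end{align*}
is annihilated by $E_0,E_1,E_2$, and hence by $E\cdot E$. Since $E=E^t=E^2$,
\begin{align*}
\sum_{w\in X}\Vert E(f\circ E\hat w)\Vert^2
=\sum_{r,s\in X}f_rf_sE_{r,s}\sum_{w\in X}E_{r,w}E_{w,s}
=f^t(E\cdot E)f=0.
\end{align*}
In particular $\vert X\vert E(f\circ E\hat y)=0$. Inserting the four terms of $f$ and using (\ref{eq:entry}), this reads
\begin{align*}
\vert X\vert(\theta_1-\theta_2)E\hat x\star E\hat y+(\theta_0-\theta_2)E\hat y+\theta_2\theta^*_iE\hat x
=\sum_{z\in\Gamma(x)}\theta^*_{\partial(z,y)}E\hat z.
\end{align*}
As $\sum_{z\in\Gamma(x)}E\hat z=EA\hat x=\theta_1E\hat x$, the right-hand side equals
\begin{align*}
\theta_1\theta^*_iE\hat x+(\theta^*_{i-1}-\theta^*_i)Ex^-_y+(\theta^*_{i+1}-\theta^*_i)Ex^+_y,
\end{align*}
and the formula follows.
\end{proof}

\section{The second form of the Norton product}

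The second formula is stated in terms of the following two vectors.

\begin{definition}\label{def:CB}\rm (See \cite[Corollary~4.2]{T}.)
For vertices $x,y$ at distance $i\geq 1$, put
\begin{align*}
C(x,y)=Ex^-_y-c_i\frac{\theta^*_1-\theta^*_{i-1}}{\theta^*_0-\theta^*_i}E\hat x,
\qquad
B(x,y)=Ex^+_y-b_i\frac{\theta^*_1-\theta^*_{i+1}}{\theta^*_0-\theta^*_i}E\hat x.
\end{align*}
\end{definition}

\begin{theorem}\label{thm:two} {\rm (Terwilliger \cite[Theorem~4.4]{T}.)}
Let $x,y\in X$ be distinct and $i=\partial(x,y)$. Then
\begin{align*}
E\hat x\star E\hat y=
\frac{(\theta^*_{i-1}-\theta^*_i)C(x,y)+(\theta^*_{i+1}-\theta^*_i)B(x,y)
+(\theta_2-\theta_0)(E\hat x+E\hat y)}
{\vert X\vert(\theta_1-\theta_2)}.
\end{align*}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:one}, the two sides differ by $\alpha E\hat x$ for some $\alpha\in\mathbb R$. For $v\in V$ put $\lambda(v)=\vert X\vert(v_x-v_y)$. By (\ref{eq:entry}) we have $\lambda(E\hat z)=\theta^*_{\partial(x,z)}-\theta^*_{\partial(y,z)}$ for $z\in X$, so
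\begin{gather*}
\lambda(E\hat x)=-\lambda(E\hat y)=\theta^*_0-\theta^*_i\not=0,\\
\lambda(Ex^-_y)=c_i(\theta^*_1-\theta^*_{i-1}),\qquad\qquad
\lambda(Ex^+_y)=b_i(\theta^*_1-\theta^*_{i+1}).
\end{gather*}
Thus $\lambda$ vanishes on $C(x,y)$, $B(x,y)$, and $E\hat x+E\hat y$. It also vanishes on $E\hat x\star E\hat y$, whose coordinates at $x$ and $y$ are $\sum_z (E_{x,z})^2E_{z,y}$ and $\sum_z (E_{y,z})^2E_{z,x}$; these are the $(x,y)$-entry and $(y,x)$-entry of the symmetric matrix $(E\cdot E)E\in M$. Therefore $\alpha\lambda(E\hat x)=0$, so $\alpha=0$.
\end{proof}

\section{Remarks}

The two proofs use the $Q$-polynomial property only through (\ref{eq:tail}) and, in Section 4, the inequality $\theta^*_i\not=\theta^*_0$. A nontrivial primitive idempotent $E=E_1$ that satisfies (\ref{eq:tail}) for some choice of $E_2$ is called a {\it tail} \cite{Lang, JTZ}. So Theorem \ref{thm:one} holds for every tail, and so does Theorem \ref{thm:two} whenever Definition \ref{def:CB} makes sense. The next example shows that our proof applies even where the balanced set condition fails.

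\begin{example}\rm
Let $\Gamma$ be the dodecahedron, and let $E$ belong to the eigenvalue $\sqrt5$. By \cite[Section~4]{JTZ}, $E$ is a tail that is not $Q$-polynomial, with dual eigenvalues $3,\sqrt5,1,-1,-\sqrt5,-3$. Hence both formulas hold. Vertices $x,y$ at distance $3$ are joined by a unique shortest path $x,z,w,y$, and
\begin{align*}
C(x,y)-C(y,x)=E\hat z-E\hat w-\frac{\sqrt5-1}{4}(E\hat x-E\hat y).
\end{align*}
The balanced set condition would make this vector zero, but its $z$-coordinate is $(3-\sqrt5)/40$.
\end{example}

\noindent We return to the $Q$-polynomial case. Here the individual terms in Theorem \ref{thm:two} are symmetric in $x,y$. This is a separate and earlier result, namely the instance of the balanced set theorem quoted in \cite[Lemma~4.1]{T}. For completeness we include a proof, which is in substance Terwilliger's commutator argument; see \cite{Tineq}, \cite[Section~19]{Tsurvey}.

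\begin{proposition} {\rm (See \cite{Tbal, Tineq}.)}
If $x,y\in X$ are distinct, then $C(x,y)=C(y,x)$ and $B(x,y)=B(y,x)$.
\end{proposition}

\begin{proof}
Let $i=\partial(x,y)$ and write $S=A_{i-1}=\sum_h s_hE_h$. Choose $T=\sum_h t_hE_h$ with $t_h-t_{h+1}=\theta_hs_{h+1}-s_h\theta_{h+1}$ for $0\leq h<d$. Let $u\in EV$ and $D={\rm diag}(u)$. The squares of the entries of $E_hDE_j$ add up to $u^t(E_h\cdot E_j)u=\vert X\vert^{-1}q^1_{h,j}\Vert u\Vert^2$, so $E_hDE_j=0$ for $\vert h-j\vert>1$. It follows that
\begin{align*}
ADS-SDA=TD-DT,
\end{align*}
as one sees on multiplying by $E_h$ on the left and $E_j$ on the right. The $(x,y)$-entry gives $u^t(x^-_y-y^-_x)=T_{x,y}u^t(\hat y-\hat x)$. Since $u\in EV$ is arbitrary, $Ex^-_y-Ey^-_x$ is a multiple of $E\hat x-E\hat y$, and hence so is $C(x,y)-C(y,x)$. The map $\lambda$ from Section 4 vanishes on $C(x,y)$ and likewise on $C(y,x)$, but not on $E\hat x-E\hat y$. So the multiple is zero. For $B$ take $S=A_{i+1}$, with $A_{d+1}=0$.
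\end{proof}

\end{document}
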